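\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uhp}{\mathbb{C}_+}
\newcommand{\vc}[1]{\mathbf{#1}}

\title{A short proof of the Shepp--Olkin entropy concavity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem, conjectured by Shepp and Olkin and established by Hillion and Johnson, that the entropy of a Bernoulli sum is jointly concave in its parameters. The original proof rests on a family of cubic inequalities for the mass function and on a functional inequality for $x\log x$. We replace these by the discriminant of one quadratic, whose roots are real by the Gauss--Lucas theorem, and by the bound $2\log r\le r-1/r$ for $r\geq 1$. The same argument also gives the inequality that underlies the recent extension of the theorem to R\'enyi and Tsallis entropies.
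\end{abstract}

\section{Introduction}

The subject of this paper is the concavity of the entropy of a Bernoulli sum. Given $\vc{p}=(p_1,\ldots,p_n)\in[0,1]^n$, let $X_1,\ldots,X_n$ be independent variables with $\pr(X_i=1)=p_i$ and $\pr(X_i=0)=1-p_i$. Put $S=X_1+\cdots+X_n$ and $f_k:=\pr(S=k)$. Each $f_k$ is a polynomial in $\vc p$, and $f_0,\ldots,f_n$ are all positive when $\vc p\in(0,1)^n$.

\begin{definition}
With the convention $0\log 0=0$, the entropy of $S$ is
\[
H(\vc{p}):=-\sum_{k=0}^n f_k\log f_k .
\]
\end{definition}

Our aim is a short and elementary proof of the following result.

\begin{theorem}[Shepp--Olkin theorem]\label{th:SO}
The entropy $H$ is concave on $[0,1]^n$, for every $n\ge1$.
\end{theorem}

Since $H$ is continuous on the closed cube and smooth on the open cube, it is enough to show that its second derivative is nonpositive at every interior point and in every direction. Throughout, we therefore fix $\vc p\in(0,1)^n$ and arbitrary real slopes $p_1',\ldots,p_n'$. Primes on $f_k$ and $H$ denote derivatives at $t=0$ along the path $p_i(t)=p_i+tp_i'$. We must show that $H''\le0$.

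Shepp and Olkin \cite{shepp} posed Theorem \ref{th:SO} as a conjecture in 1981 and settled the binomial case, which was also treated by Mateev \cite{mateev}. Other special paths were handled by Yu and Johnson \cite{yu} and by Hillion \cite{hillion}. Hillion and Johnson then proved concavity for slopes of a common sign \cite{HJ16}, and finally for all slopes \cite{HJ17}. We know of no other proof of the full theorem. Wang \cite{wang} has recently obtained the analogue for R\'enyi and Tsallis entropies of order less than one, taking the main inequality of \cite{HJ17} as an input.

The proof in \cite{HJ17} has three steps. The first is a summation by parts, which bounds $-H''$ below by a sum of local terms $u_k$. The second, and by far the longest, is an inequality called Condition 4 in \cite{HJ16}, stated here as \eqref{eq:cond4}. It is proved by an expansion into quadratic forms indexed by pairs of variables, whose coefficients are controlled by several cubic inequalities obtained by induction in \cite{HJ16}. The third step deduces $u_k\ge0$ from Condition 4, using a six-parameter inequality for functions with log-convex second derivative.

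We keep the first step, together with the notation $g_k,h_k,u_k$ of Hillion and Johnson, and replace the other two. The observation is that every quantity appearing in $u_k$ is a coefficient of the polynomial
\[
\prod_{i=1}^n\bigl((1-p_i)x+p_iy+p_i'\bigr).
\]
This polynomial cannot vanish when $x$ and $y$ have positive imaginary parts, whatever the signs of the slopes. Differentiating it $n-2$ times leaves a quadratic with the same property. A discriminant then gives a bound on $h_k$, from which $u_k\ge0$ follows in one chain of inequalities. Apart from calculus, the only result we quote for this proof is Newton's inequality.

Differentiating down to a quadratic is the classical way to prove Newton's inequality itself \cite{HLP}. In several variables it is a standard device in the theory of hyperbolic, stable and Lorentzian polynomials; see G{\aa}rding \cite{garding}, Gurvits \cite{gurvits}, Wagner \cite{wagner} and Br\"and\'en and Huh \cite{BH}. What is new here is its application to the polynomial above, which includes the slopes, and the direct passage from the discriminant to $u_k\ge0$.

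Section \ref{sec:technical} states the technical results, and Section \ref{sec:proof} deduces Theorem \ref{th:SO} from them. Section \ref{sec:tsallis}, which is not needed for the theorem, recovers Condition 4 and explains its use for other entropies. The appendix proves the technical results.

\section{Technical results used in the proof}\label{sec:technical}

We need log-concavity of the mass function and one upper bound. In this section $k$ is any index with $0\le k\le n-2$.

\subsection{Log-concavity}

Newton's inequality \cite[Theorem 51]{HLP} says that if a polynomial $\sum_{l=0}^n f_ly^l$ has positive coefficients and only real roots, then
\[
f_{k+1}^2\ge \frac{(k+2)(n-k)}{(k+1)(n-k-1)}\,f_kf_{k+2}.
\]
It applies to the generating function $\prod_i(1-p_i+p_iy)$ of $S$, so that
\begin{equation}\label{eq:r}
r_k:=\frac{f_{k+1}}{\sqrt{f_kf_{k+2}}}>1 .
\end{equation}

\subsection{An upper bound on $h_k$}

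\begin{definition}
Let $P(x,y,w):=\prod_{i=1}^n\bigl((1-p_i)x+p_iy+p_i'w\bigr)$. Define real numbers $g_l$ and $h_l$ by expanding this homogeneous polynomial in powers of $w$:
\begin{equation}\label{eq:P}
P=\sum_{l=0}^{n}f_l\,x^{n-l}y^l+w\sum_{l=0}^{n-1}g_l\,x^{n-1-l}y^l+\frac{w^2}{2}\sum_{l=0}^{n-2}h_l\,x^{n-2-l}y^l+O(w^3).
\end{equation}
Outside these ranges of $l$, set $g_l=0$ and $h_l=0$ respectively.
\end{definition}

These are the sequences of \cite{HJ16,HJ17}: multiplying out gives $g_l=\sum_ip_i'\,\pr(S-X_i=l)$ and $h_l=\sum_{i\ne j}p_i'p_j'\,\pr(S-X_i-X_j=l)$. Write $\uhp$ for the open upper half-plane. The next two results are proved in the appendix.

\begin{lemma}\label{lem:Q}
Put $m:=n-2-k$. The polynomial
\[
Q_k(x,y):=\frac{m+2}{m+1}f_k\,x^2+2f_{k+1}\,xy+\frac{k+2}{k+1}f_{k+2}\,y^2+2g_k\,x+2g_{k+1}\,y+h_k
\]
has no zero with $x,y\in\uhp$.
\end{lemma}

\begin{proposition}\label{prop:h}
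With $a_k:=g_k/\sqrt{f_k}$ and $b_k:=g_{k+1}/\sqrt{f_{k+2}}$, we have
\begin{equation}\label{eq:h}
h_k\le\frac{a_k^2+b_k^2}{1+r_k}.
\end{equation}
\end{proposition}

\section{Proof of the Shepp--Olkin theorem}\label{sec:proof}

We begin with the reduction of Hillion and Johnson \cite{HJ17}, and include its proof for completeness.

\begin{proposition}\label{prop:u}
We have $-H''\ge\sum_{k=0}^{n-2}u_k$, where
\[
u_k:=a_k^2+b_k^2-\frac{2a_kb_k}{r_k}-2h_k\log r_k ,
\]
and the sum is empty if $n=1$.
\end{proposition}

\begin{proof}
At time $t$ the generating function of $S$ is $P(1,y,t(y-1))$. Reading off the coefficients of $t$ and $t^2$ in \eqref{eq:P} gives
\[
f_k'=g_{k-1}-g_k,\qquad f_k''=h_{k-2}-2h_{k-1}+h_k .
\]
Since $\sum_kf_k''=0$, we have $-H''=\sum_{k=0}^n(f_k')^2/f_k+\sum_{k=0}^nf_k''\log f_k$. Expanding the squares and shifting indices, these two sums are
\begin{align*}
\sum_{k=0}^n\frac{(f_k')^2}{f_k}
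&=\frac{g_0^2}{f_1}+\frac{g_{n-1}^2}{f_{n-1}}+\sum_{k=0}^{n-2}\left(\frac{g_k^2}{f_k}+\frac{g_{k+1}^2}{f_{k+2}}-\frac{2g_kg_{k+1}}{f_{k+1}}\right),\\
\sum_{k=0}^nf_k''\log f_k
&=\sum_{k=0}^{n-2}h_k\log\frac{f_kf_{k+2}}{f_{k+1}^2}.
\end{align*}
The summands on the right are $a_k^2+b_k^2-2a_kb_k/r_k$ and $-2h_k\log r_k$. Dropping the nonnegative terms $g_0^2/f_1$ and $g_{n-1}^2/f_{n-1}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SO}]
Fix $k\in\{0,\ldots,n-2\}$ and omit it from the notation. Since $r>1$ by \eqref{eq:r},
\[
0<2\log r=\int_1^r\frac{2}{s}\,ds\le\int_1^r\Bigl(1+\frac1{s^2}\Bigr)ds=r-\frac1r .
\]
Using this, \eqref{eq:h} and $2ab\le a^2+b^2$, we obtain
\[
2h\log r\;\le\;\frac{a^2+b^2}{1+r}\Bigl(r-\frac1r\Bigr)\;=\;(a^2+b^2)\Bigl(1-\frac1r\Bigr)\;\le\;a^2+b^2-\frac{2ab}{r}.
\]
Thus every $u_k$ is nonnegative, and $H''\le0$ by Proposition \ref{prop:u}.
\end{proof}

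\section{R\'enyi and Tsallis entropies}\label{sec:tsallis}

For $q>0$ with $q\ne1$, the R\'enyi and Tsallis entropies of $S$ are
\[
\frac{1}{1-q}\log\sum_kf_k^q\qquad\text{and}\qquad\frac{1}{1-q}\Bigl(\sum_kf_k^q-1\Bigr).
\]
Hillion and Johnson \cite{HJ17} asked for which $q$ these are concave in $\vc p$. Wang \cite{wang} showed that both are concave for $q<1$, and that for $q>1$ both fail to be concave already when $n=2$. The positive result relies on Condition 4, quoted from \cite{HJ17}. Although we did not need that inequality above, it also follows quickly from Lemma \ref{lem:Q}. The cubic inequalities can therefore be removed from the proof for $q<1$ as well.

\begin{corollary}[Condition 4 of \cite{HJ16,HJ17}]
For $0\le k\le n-2$,
\begin{equation}\label{eq:cond4}
h_k(f_{k+1}^2-f_kf_{k+2})\le2g_kg_{k+1}f_{k+1}-g_k^2f_{k+2}-g_{k+1}^2f_k .
\end{equation}
\end{corollary}

\begin{proof}
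Let
\[
M=\begin{pmatrix}f_k&f_{k+1}\\ f_{k+1}&f_{k+2}\end{pmatrix},\qquad
\vc g=\begin{pmatrix}g_k\\ g_{k+1}\end{pmatrix}.
\]
By \eqref{eq:r} we have $\det M<0$, so we may put $\xi=M^{-1}\vc g$. For $\zeta\in\re^2$,
\[
Q_k(\zeta)\ge\zeta^TM\zeta+2\vc g^T\zeta+h_k=(\zeta+\xi)^TM(\zeta+\xi)+h_k-\vc g^TM^{-1}\vc g .
\]
By Lemma \ref{lem:Q}, the real quadratic $z\mapsto Q_k(z-\xi_1,z-\xi_2)$ has no root in $\uhp$, so it has a real root $z$. At this root the last display reads
\[
0\ge z^2(f_k+2f_{k+1}+f_{k+2})+h_k-\vc g^TM^{-1}\vc g .
\]
Hence $h_k\le\vc g^TM^{-1}\vc g$, and multiplying by $-\det M$ gives \eqref{eq:cond4}.
\end{proof}

\appendix

\section{Proofs of the technical results}

\subsection{Proof of Lemma \ref{lem:Q}}

We use the half-plane case of the Gauss--Lucas theorem: if a nonconstant complex polynomial $R$ has no root in $\uhp$, then neither has its derivative. Indeed, if $z_j$ are the roots of $R$ and $z\in\uhp$, then every term of $R'(z)/R(z)=\sum_j1/(z-z_j)$ has negative imaginary part.

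For $x,y\in\uhp$, each factor $(1-p_i)x+p_iy+p_i'$ has positive imaginary part, so $P(x,y,1)\ne0$. For fixed $y\in\uhp$, this is a polynomial of degree $n$ in $x$, with leading coefficient $f_0>0$. Applying Gauss--Lucas $m$ times shows that $\partial_x^mP(x,y,1)\ne0$ on $\uhp^2$. For fixed $x\in\uhp$, this derivative is a polynomial of degree $k+2$ in $y$, with leading coefficient $m!\,f_{k+2}>0$. Applying Gauss--Lucas $k$ more times shows that $\partial_y^k\partial_x^mP(x,y,1)\ne0$ on $\uhp^2$.

Only the monomials divisible by $x^my^k$ survive these derivatives. Since $m+k=n-2$, there are six of them in \eqref{eq:P}, and we find
\begin{align*}
\frac{2}{m!\,k!}\,\partial_y^k\partial_x^mP(x,y,1)
&=(m+1)(m+2)f_k\,x^2+2(m+1)(k+1)f_{k+1}\,xy\\
&\qquad+(k+1)(k+2)f_{k+2}\,y^2\\
&\qquad+2(m+1)g_k\,x+2(k+1)g_{k+1}\,y+h_k .
\end{align*}
The right-hand side is $Q_k\bigl((m+1)x,(k+1)y\bigr)$, which proves the lemma. \qed

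\subsection{Proof of Proposition \ref{prop:h}}

By Lemma \ref{lem:Q}, the real quadratic
\[
Q_k\Bigl(\frac{z}{\sqrt{f_k}},\frac{z}{\sqrt{f_{k+2}}}\Bigr)=c\,z^2+2(a_k+b_k)z+h_k,
\qquad c:=\frac{m+2}{m+1}+2r_k+\frac{k+2}{k+1},
\]
has no root in $\uhp$. Nonreal roots come in conjugate pairs, so its roots are real and its discriminant is nonnegative. Since $c>2(1+r_k)$, we conclude that
\[
h_k\le\frac{(a_k+b_k)^2}{c}\le\frac{2(a_k^2+b_k^2)}{2(1+r_k)},
\]
which is \eqref{eq:h}. \qed

\begin{thebibliography}{99}

\bibitem{BH}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
\emph{Ann. of Math.} 192 (2020), 821--891.

\bibitem{garding}
L.~G{\aa}rding.
An inequality for hyperbolic polynomials.
\emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem{gurvits}
L.~Gurvits.
On multivariate Newton-like inequalities.
arXiv:0812.3687, 2008.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya.
\emph{Inequalities}, second edition.
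Cambridge University Press, 1952.

\bibitem{hillion}
E.~Hillion.
Concavity of entropy along binomial convolutions.
\emph{Electron. Commun. Probab.} 17 (2012), no.~4, 1--9.

\bibitem{HJ16}
E.~Hillion and O.~Johnson.
Discrete versions of the transport equation and the Shepp--Olkin conjecture.
\emph{Ann. Probab.} 44 (2016), 276--306.

\bibitem{HJ17}
E.~Hillion and O.~Johnson.
A proof of the Shepp--Olkin entropy concavity conjecture.
\emph{Bernoulli} 23 (2017), 3638--3649. arXiv:1503.01570.

\bibitem{mateev}
P.~Mateev.
On the entropy of the multinomial distribution.
\emph{Theory Probab. Appl.} 23 (1978), 188--190.

\bibitem{shepp}
L.~A. Shepp and I.~Olkin.
Entropy of the sum of independent Bernoulli random variables and of the multinomial distribution.
In \emph{Contributions to Probability}, 201--206. Academic Press, 1981.

\bibitem{wagner}
D.~G. Wagner.
Multivariate stable polynomials: theory and applications.
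\emph{Bull. Amer. Math. Soc.} 48 (2011), 53--84.

\bibitem{wang}
H.~Wang.
The sharp R\'enyi and Tsallis threshold in the Shepp--Olkin concavity problem.
arXiv:2609.27433, 2026.

\bibitem{yu}
Y.~Yu and O.~Johnson.
Concavity of entropy under thinning.
In \emph{Proc. IEEE International Symposium on Information Theory}, 144--148, 2009.

\end{thebibliography}

\end{document}
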